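# Short proofs for the time-cost tradeoff problem with bounded depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daboul, Held and Vygen gave a $d/2$-approximation algorithm for the discrete time-cost tradeoff problem of depth $d$. They also proved that ratios below $(d+2)/4$ are hard under the Unique Games Conjecture. We give short proofs of both theorems at full strength. In a separate final section we raise the hardness bound to the optimal value $d/2$, which closes the gap they left open.

## 1. Introduction

An instance of the *time-cost tradeoff problem* (TCT) consists of a partially ordered set $V$ of jobs, a deadline $T$, and a finite list of *modes* for each job. A mode is a pair (duration, cost) of nonnegative rationals. A choice of one mode per job is *feasible* if every chain has total duration at most $T$. We seek a feasible choice of minimum total cost, denoted OPT. The *depth* $d$ is the largest number of jobs in a chain. Depth 1 is trivial, so we assume $d\ge2$. We write $[n]=\{1,\dots,n\}$.

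### Previous results

The best known bounds are the two main theorems of Daboul, Held and Vygen [3].

**Theorem 1.** *TCT has a deterministic polynomial-time $d/2$-approximation algorithm, even when $d$ is part of the input.*

**Theorem 2.** *Assume the Unique Games Conjecture (UGC). For all constants $d\ge2$ and $\rho<(d+2)/4$, it is NP-hard to approximate TCT of depth $d$ within a factor $\rho$.*

Theorem 1 builds on the threshold rounding of Lovász [11] and of Aharoni, Holzman and Krivelevich [1] for vertex cover in $d$-partite hypergraphs. Mizutani [12] recently extended this rounding to submodular cost allocation. His proof starts from an exact LP optimum and, like [3], treats the layers in pairs and a triple. Theorem 2 builds on Svensson's hardness result for unbounded depth [14]. I know of no simpler proof of either theorem than the one in [3].

A recent preprint [13] announces a proof of the UGC. We do not use it, and we keep the UGC as a hypothesis.

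### What is new

**A shorter proof of Theorem 1 (Section 2).** The natural LP is NP-hard to solve exactly, so [3] solves it approximately and then has to round with a factor strictly below $d/2$. That proof uses a normalization of the instance, an approximate separation oracle, thresholds with prescribed independence, an analysis of random slacks, and a dynamic program on rounded costs.

We need none of these steps. We round an arbitrary point, whether or not it is LP-feasible. If the result misses the deadline, a late chain gives a violated LP constraint. This is the round-or-cut method of Carr, Fleischer, Leung and Phillips [2]. The thresholds come from one formula for all $d$, and we derandomize by listing all outcomes. The only external tool is the ellipsoid method.

**A shorter proof of Theorem 2 (Section 3).** We start from the same theorem of Svensson and use the same product graph as [3]. The core of their proof is a depth-reduction inequality, which they obtain by an induction that splices paths along diagonals. We prove it by a direct level-crossing argument.

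**The optimal hardness bound (Section 4).** To my knowledge the following theorem is new. It also gives a second proof of Theorem 2, which does not use Svensson's theorem.

**Theorem 3.** *Theorem 2 holds for every constant $\rho<d/2$.*

Sections 2 and 3 do not depend on Section 4. No result of [3] is used without proof.

## 2. Proof of Theorem 1

Scale the costs to integers. Number the modes $(t_{v,j},c_{v,j})$, $j\in[m_v]$, of each job $v$ in order of nondecreasing duration. We may assume that choosing all fastest modes is feasible, since otherwise no choice is.

Let the *level* $\ell(v)\in[d]$ be the largest number of jobs in a chain ending at $v$. A chain contains at most one job of each level.

We use variables $x_{v,j}$, meaning "$v$ uses one of its first $j$ modes", with
$$0=x_{v,0}\le x_{v,1}\le\dots\le x_{v,m_v}=1\qquad(v\in V).\tag{1}$$
The cost of $x$ is $c(x)=\sum_{v}\sum_{j\in[m_v]}c_{v,j}(x_{v,j}-x_{v,j-1})$.

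If modes $(j_v)$ make a chain $P$ late, then every feasible choice gives some job of $P$ a faster mode. So the 0/1 vector of every feasible choice satisfies
$$\sum_{v\in P}x_{v,j_v-1}\ge1\qquad\text{for all chains }P\text{ and modes }(j_v)\text{ with }\sum_{v\in P}t_{v,j_v}>T.\tag{2}$$

**Lemma 4.** *Given a rational $x$ satisfying (1), one can find in polynomial time a choice of modes $(j_v)$ of cost at most $\frac d2c(x)$ such that*
$$\sum_{v\in P}x_{v,j_v-1}<1\qquad\text{for every set }P\text{ with at most one job per level.}\tag{3}$$

*Proof.* Choose $q\in\{0,\dots,d-2\}$ and $\theta\in(0,1)$ independently and uniformly. Put
$$a_i=\frac2d\cdot\frac{\big((i+q)\bmod(d-1)\big)+\theta}{d-1}\quad(1\le i<d),\qquad a_d=\frac2d(1-\theta).$$
Each $a_i$ lies in $(0,2/d)\subseteq(0,1)$ and is uniformly distributed on $(0,2/d)$. The residues run through $0,\dots,d-2$, so
$$\sum_{i=1}^d a_i=\frac2d\Big(\frac{d-2}2+\theta+1-\theta\Big)=1.$$

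Give $v$ the unique mode $j_v$ with $x_{v,j_v-1}<a_{\ell(v)}\le x_{v,j_v}$. Summing the strict inequalities over $P$ gives (3). Moreover $\Pr[j_v=j]\le\frac d2(x_{v,j}-x_{v,j-1})$, so the expected cost is at most $\frac d2c(x)$.

For fixed $q$, each $a_i$ is a nonconstant affine function of $\theta$. The outcome can therefore change only at the at most $\sum_v m_v$ values of $\theta$ where some $a_{\ell(v)}$ equals some $x_{v,j}$. These values cut $(0,1)$ into intervals. Try every $q$ and the midpoint of every interval, and keep the cheapest outcome. ∎

Uniform variables with constant sum are classical [5]. The formula above is a form of Hermite's identity.

We use the ellipsoid method in the following standard form [6, Theorem 6.4.1]. Let $Q$ be a polytope, not necessarily full-dimensional, defined by inequalities of encoding length at most $\varphi$. Given a separation oracle for $Q$, the method finds a point of $Q$ or reports that $Q$ is empty. Its running time and number of queries are polynomial in $\varphi$ and the dimension.

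*Proof of Theorem 1.* For an integer $B\ge0$, let $Q_B$ be the polytope defined by (1), (2) and $c(x)\le B$. Run the ellipsoid method on $Q_B$, and answer each query $x$ as follows.

1. If $x$ violates (1) or $c(x)\le B$, return a violated inequality.
2. Otherwise compute $(j_v)$ by Lemma 4. Find a chain $P$ of maximum duration under these modes, which is a longest-path computation in an acyclic digraph.
3. If $P$ is late, return the inequality (2) for $P$ and $(j_v)$. By (3), $x$ violates it.
4. If $P$ is not late, stop with *success*. The choice $(j_v)$ is feasible and costs at most $\frac d2B$.

If the method outputs a point of $Q_B$, treat it as one more query, which must end in step 4. Every answer given before stopping is a correct separation answer. Hence the run takes polynomial time, and it either succeeds or proves $Q_B=\emptyset$. In the latter case $B<\mathrm{OPT}$.

Now use binary search. Maintain integers $B^-<B^+$ such that $B^-<\mathrm{OPT}$ and the run for $B^+$ has succeeded. Initially $B^-=-1$, and $B^+$ is the sum of all costs. When $B^+=B^-+1$ we have $B^+\le\mathrm{OPT}$, so the choice found for $B^+$ costs at most $\frac d2\mathrm{OPT}$. ∎

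**Remarks.** Lemma 4 also rounds weighted fractional vertex covers in $d$-partite hypergraphs. Take the parts as levels, and give each vertex the two modes "in the cover" and "not in the cover", in this order.

For $d\ge3$, a ratio slightly below $d/2$ follows by enumeration. Guess the most expensive job of an optimum solution and its mode, fix that mode, and set its cost to zero. Its true cost is at least $\mathrm{OPT}/|V|$, so the ratio becomes $\frac d2-\frac{d-2}{2|V|}$. This bound is relative to OPT. The auxiliary bound of this kind in [3] is relative to the LP value, and we neither need nor reprove it.

## 3. Proof of Theorem 2

Let $D$ be an acyclic digraph with positive integer vertex weights $w$, and let $K$ be a positive integer. Write $\tau(D,K)$ for the minimum *number* of vertices that meet all paths of weight at least $K$. Unspecified weights are 1. General weights are needed only in Section 4.

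**Svensson's theorem** [14, Theorem 1.1]. *Assume the UGC. For every integer $k\ge2$ and every $\varepsilon>0$, it is NP-hard to distinguish $n$-vertex acyclic digraphs $G$ with $\tau(G,k)\le(\frac1k+\varepsilon)n$ from those with $\tau(G,k)\ge(1-\varepsilon)n$.*

These digraphs have unbounded depth. Call a digraph *$d$-layered* if its vertices are assigned levels in $[d]$ that strictly increase along arcs. The first lemma is a variant of reductions in [14] and [3].

**Lemma 5.** *Given a nonempty $d$-layered digraph $D$ with weights $w$, and given $K$, one can construct in polynomial time a TCT instance of depth $d$ with $\mathrm{OPT}=\tau(D,K)$.*

*Proof.* Add a source on level $0$ with arcs to all vertices of $D$, and a sink on level $d+1$ with arcs from all vertices of $D$. Subdivide each arc once on every level that it skips. The jobs are the vertices on levels $1,\dots,d$, ordered by reachability.

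Let $W=\max w$, $M=dW$ and $T=dM+K-1$. A subdivision vertex has the single mode $(M,0)$. An original vertex $v$ has the modes $(M+w(v),0)$ and $(0,1)$.

Let $X$ be the set of jobs that use the mode $(0,1)$, so the cost is $|X|$. A chain with fewer than $d$ jobs of positive duration takes time at most $(d-1)(M+W)\le T$. The other chains visit every level and avoid $X$. They correspond exactly to the paths $P$ of $D-X$, and take time $dM+w(P)$. So the choice is feasible if and only if all paths of $D-X$ have weight less than $K$. ∎

As in [3], let $G^d$ be the $d$-layered digraph on $V(G)\times[d]$ with an arc $(u,i)\to(v,i')$ whenever $u\to v$ in $G$ and $i<i'$. The next lemma is the depth-reduction inequality of [3].

**Lemma 6.** *If $G$ is acyclic and $2\le k\le d$, then*
$$(d-k+1)\,\tau(G,k)\le\tau(G^d,k)\le d\,\tau(G,k).$$

*Proof.* Paths of $G^d$ project to paths of $G$. Taking all $d$ copies of a solution for $G$ therefore gives the upper bound.

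For the lower bound, let $X$ meet all $k$-vertex paths of $G^d$. For $0\le i\le d$, let $h(v,i)\le k-1$ be the largest number of vertices on a path of $G^d-X$ that ends in one of $(v,1),\dots,(v,i)$. Set $h(v,i)=0$ if there is no such path.

As $i$ goes from $0$ to $d$, the integer $i-h(v,i)$ starts at $0$, rises by at most 1 per step, and ends at $d-k+1$ or more. For $j\in[d-k+1]$, let $i_j(v)$ be the first $i$ at which it is at least $j$. At that point it equals $j$. So for each $v$ the indices $i_j(v)$ are distinct, and the sets
$$S_j=\{v:(v,i_j(v))\in X\}$$
satisfy $\sum_j|S_j|\le|X|$. It remains to show that each $S_j$ meets all $k$-vertex paths of $G$.

Let $v\notin S_j$ and $i=i_j(v)$. Since $(v,i)\notin X$, we have $h(v,i)\ge1$, and so
$$i=j+h(v,i)\in\{j+1,\dots,j+k-1\}.$$
If $u\to v$ is an arc, appending $(v,i)$ to a path shows that $h(v,i)\ge h(u,i-1)+1$. Hence $(i-1)-h(u,i-1)\ge j$, which gives $i_j(u)<i_j(v)$.

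Thus $i_j$ strictly increases along every path of $G-S_j$, and it takes at most $k-1$ values there. ∎

*Proof of Theorem 2.* Let $k=\lceil(d+1)/2\rceil$. Take $G$ from Svensson's theorem and apply Lemma 5 to $G^d$ with $K=k$. By Lemma 6, it is NP-hard to distinguish $\mathrm{OPT}\le d(\frac1k+\varepsilon)n$ from $\mathrm{OPT}\ge(d-k+1)(1-\varepsilon)n$. As $\varepsilon\to0$, the ratio of these bounds tends to
$$\frac{k(d-k+1)}d=\frac{\lfloor(d+1)^2/4\rfloor}d\ge\frac{d+2}4.\qquad∎$$

This completes the proofs of both main theorems of [3].

## 4. The optimal hardness bound

We combine the integrality-gap example of [1], read as a TCT instance in [3], with a long code whose symbols act as clock values. Clocks of this kind were used by Svensson [14] and Lee [10]. Turning LP gaps into hardness for covering problems follows [9, 7].

### Two standard tools

A *unique game* consists of a finite set $U$ and constraints $(u,u',\pi)$, where $u,u'\in U$ and $\pi$ is a permutation of $[R]$. Call $U'\subseteq U$ *$b$-satisfiable* if there are lists $\lambda(u)\subseteq[R]$ of size at most $b$ such that $\pi(\lambda(u))\cap\lambda(u')\ne\emptyset$ for all constraints with $u,u'\in U'$.

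**Fact A** (Khot and Regev [8, Section 3]). *Assume the UGC. For all $\gamma>0$ and $b\ge1$ there is an $R$ for which it is NP-hard to distinguish the following cases.*

- *YES: some 1-satisfiable set has size at least $(1-\gamma)|U|$.*
- *NO: every $b$-satisfiable set has size at most $\gamma|U|$.*

**Fact B** (a case of Dinur, Mossel and Regev [4, Theorem 3.1]). *For all $K\ge4$ and $\delta\in(0,1)$ there is an integer $L$ with the following property. For every $R$, one can assign to each $A\subseteq\mathbb Z_K^R$ a set $J(A)\subseteq[R]$ of size at most $L$. Whenever $A,B$ have density at least $\delta$, $t$ is an integer, and $\pi$ is a permutation with $\pi(J(A))\cap J(B)=\emptyset$, there are $x\in A$ and $y\in B$ with*
$$y_{\pi(r)}-x_r\in\{t,t+1,t+2\}\pmod K\qquad\text{for all }r\in[R].\tag{4}$$

*Derivation from [4].* Let $\Lambda$ be the random walk on $\mathbb Z_K$ with steps uniform in $\{-1,0,1\}$. It is symmetric, and the largest absolute value $\sigma$ of a nontrivial eigenvalue is less than 1. Take two standard Gaussians with correlation $\sigma$. Let $\Gamma(\mu,\nu)$ be the probability that the first lies in its lower tail of measure $\mu$ and the second in its upper tail of measure $\nu$.

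The cited theorem says that for each $\varepsilon>0$ there are $\eta>0$ and $h$, independent of $R$, with the following property. If $f,g:\mathbb Z_K^R\to[0,1]$ have no coordinate $r$ where both low-degree influences $I_r^{\le h}(f)$ and $I_r^{\le h}(g)$ are at least $\eta$, then
$$\langle f,\Lambda^{\otimes R}g\rangle\ge\Gamma(\mathbb Ef,\mathbb Eg)-\varepsilon.$$

Take $\varepsilon=\Gamma(\delta,\delta)/2>0$ and $J(A)=\{r:I_r^{\le h}(1_A)\ge\eta\}$. These influences sum to at most $h$, so $|J(A)|\le h/\eta$. Let $A'$ be the image of $A$ under the map $x\mapsto x'$ with $x'_{\pi(r)}=x_r+t+1$. Low-degree influences are translation invariant, so $J(A')=\pi(J(A))$. Hence $\langle1_{A'},\Lambda^{\otimes R}1_B\rangle>0$, which gives (4). ∎

### Proof of Theorem 3

Fix $d$ and a large integer $m$. Put
$$K=dm,\qquad\delta=\frac1{Km},\qquad N=2dmK,\qquad\gamma=\frac1{mN^2}.$$
Take $L$ from Fact B, and take a unique game from Fact A with $b=2L$.

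Define a $d$-layered digraph $D$. Its vertices are the tuples
$$(i,t,u,x)\in[d]\times[2m]\times U\times\mathbb Z_K^R,$$
where $i$ is the level and $t$ is the weight. For every constraint $(u,u',\pi)$, add all arcs $(i,t,u,x)\to(i',t',u',y)$ such that $i<i'$ and (4) holds. Since $d,m,R$ are constants, the construction takes polynomial time. Let $n$ be the number of vertices.

**YES case.** Let single labels $\lambda(u)$ satisfy all constraints inside $U'$, where $|U'|\ge(1-\gamma)|U|$. For $u\in U'$, call $z=x_{\lambda(u)}\in\{0,\dots,K-1\}$ the *clock* of $(i,t,u,x)$. Delete all vertices with $u\notin U'$ or $z+t+2\ge K$.

The clock does not wrap around on an arc between surviving vertices. By (4), it therefore increases by at least the weight of the tail. So a surviving path has weight at most $z+t<K$, where $z$ and $t$ belong to its last vertex. The average of $t+2$ is $m+\frac52$, and hence
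$$\tau(D,K)\le\Big(\gamma+\frac{m+5/2}{dm}\Big)n\le\Big(\frac1d+\frac2m\Big)n.$$

**NO case.** Let $X$ meet all paths of weight at least $K$. For $v\notin X$, define the *start time* $s(v)$ as the largest weight of a path of $D-X$ ending in $v$, minus $w(v)$. Then $0\le s(v)<s(v)+w(v)<K$. Also $s(v')\ge s(v)+w(v)$ for every arc $v\to v'$ of $D-X$.

For each of the $N$ triples $\alpha=(i,t,s)\in[d]\times[2m]\times\{0,\dots,K-1\}$, let
$$A_u(\alpha)=\{x:(i,t,u,x)\text{ is not in }X\text{ and has start time }s\}.$$
Call $\alpha$ *popular at $u$* if this set has density at least $\delta$. Say that $\alpha=(i,t,s)$ and $\beta=(i',t',s')$ *clash* if $i<i'$ and $s'<s+t$.

Fix a clashing pair $\alpha,\beta$, and let $U'$ be the set of $u$ at which both are popular. Consider a constraint $(u,u',\pi)$ inside $U'$. No $x\in A_u(\alpha)$ and $y\in A_{u'}(\beta)$ satisfy (4), because the resulting arc would force $s'\ge s+t$. By Fact B, $\pi(J(A_u(\alpha)))$ meets $J(A_{u'}(\beta))$. So the lists $J(A_u(\alpha))\cup J(A_u(\beta))$ show that $U'$ is $2L$-satisfiable, and $|U'|\le\gamma|U|$.

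There are at most $N^2$ clashing pairs. Hence, for all but a fraction $N^2\gamma=1/m$ of the elements $u$, no two triples popular at $u$ clash. Fix such a $u$.

On each level $i$, choose a popular triple $(i,t_i,s_i)$ with $t_i$ as large as possible. Set $t_i=0$ if there is none. The intervals $[s_i,s_i+t_i)$ with $t_i>0$ are disjoint and lie in $[0,K)$, so $\sum_i t_i\le K=dm$. Thus at most half of the $2dm$ pairs $(i,t)$ have $t\le t_i$.

For every other pair $(i,t)$, none of the $K$ start times gives a popular triple. So at most a fraction $K\delta=1/m$ of the vertices $(i,t,u,x)$ lie outside $X$. Altogether at most $(\frac12+\frac2m)n$ vertices lie outside $X$, and
$$\tau(D,K)\ge\Big(\frac12-\frac2m\Big)n.$$

The ratio of the NO bound to the YES bound tends to $d/2$ as $m\to\infty$, so it exceeds $\rho$ for large $m$. Lemma 5 transfers this gap to TCT instances of depth $d$. ∎
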